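# Production of electroweak bosons at high partonic energy: quark exchange to all orders in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** At partonic energies $\hat s\gg M^2$, the quark annihilation channel of $W$ and $Z$ production develops double logarithms $\alpha_s^k\ln^{2k-1}(M^2/\hat s)$, so far known only from fixed-order calculations. This article sums the leading tower to all orders, in the $\overline{\rm MS}$ scheme. The result is exact in the number of colours, covers all quark and antiquark initial states that exchange flavour, and is differential in the boson rapidity. It reproduces the NNLO coefficients and predicts those at N⁴LO and beyond. At large $N_c$ it gives the leading-logarithmic energy dependence of the difference between the $p\bar p$ and $pp$ cross sections.

## 1. Introduction

Vector boson production is the reference process of hadron collider physics. Its energy dependence is commonly estimated, as in Mangano's review [1], by folding the leading-order (LO) cross section with power-like parton distribution functions (PDFs). Radiative corrections add to the LO cross section a tail at small $z=M^2/\hat s$. In the annihilation channel this tail behaves as $z\,\alpha_s^k\ln^{2k-1}z$, so no fixed order describes the high-energy limit.

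The total rate is known at NLO [2], NNLO [3] and N³LO [4], and the rapidity spectrum is known numerically at N³LO [5]. Marzani and Ball [6] resummed the single logarithms due to gluon exchange, which are absent from the annihilation channel.

The double logarithms of quark exchange were summed for elastic amplitudes by Gorshkov et al. [7] and by Kirschner and Lipatov [8]. They were then applied to deep inelastic scattering (DIS) and to the splitting functions [9,10], where they agree with the three- and four-loop results [11]. Davies, Kom, Moch and Vogt [12] resummed three towers in the even-signature DIS coefficient functions. The closest work on other processes concerns $\gamma^*\gamma^*$ scattering [13] and exclusive boson emission in $e^+e^-$ annihilation [14]. To my knowledge, there is no corresponding result for the Drell–Yan process.

That result is not a product of two DIS factors. The boson can be emitted at large transverse momentum, and it can be radiated softly from a much harder scattering. Beyond the planar limit, this radiation also depends on the rapidities of the final-state quarks. Accounting for these effects is the new step taken here.

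I work at the usual level of rigour of the double-logarithmic approximation, taking as inputs strong ordering [8], Gribov's bremsstrahlung theorem [15] and collinear factorization [16]. Section 2 states the result and Section 3 derives it. I then compare it with fixed-order calculations and discuss the energy dependence of hadronic rates.

## 2. Inclusive vector boson production at high energy

Write the partonic cross section as $\hat\sigma=A\,z\,\Delta(z)$, with $\Delta=\delta(1-z)$ at LO. For $W$ production, $A_{ij}=\sqrt2\,\pi G_F|V_{ij}|^2/3$. Quarks are massless, and $\mu_F=\mu_R=M$. With $y$ the partonic rapidity of the boson, define

$$
\Delta(N_1,N_2)=\int\frac{dz}{z}\,dy\;z_1^{N_1}z_2^{N_2}\,\frac{d\Delta}{dy},\qquad z_{1,2}=\sqrt z\,e^{\pm y}. \tag{1}
$$

The total rate corresponds to $N_1=N_2=N$. The leading logarithms (LL) at order $\alpha_s^k$ are the terms of degree $-2k$ in $N_{1,2}$, with $N^{-2k}\leftrightarrow-\ln^{2k-1}z/(2k-1)!$.

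### 2.1 Flavour structure

I consider the *flavour-exchange* graphs of the squared amplitude. In these, two open quark lines run from one beam to the other and carry both electroweak vertices. They include the Born graph and form a gauge-invariant set.

Graphs with one vertex on each line define $\Delta$, and graphs with both vertices on the same line define $\Theta$. Let $q^\eta=q+\eta\bar q$, where $\eta=\pm$ is the signature, and let $\tau=M^2/s$. The double moments of $\tau^{-1}d\sigma_{W^+}/dY$ are

$$
\sum_{ij}A_{ij}\Big[\frac14\sum_{\eta_1,\eta_2}\eta_2\,q_i^{\eta_1}q_j^{\eta_2}\,\Delta^{\eta_1\eta_2}-\frac12\sum_{\eta_1}\big(q_i^{\eta_1}q_i^--\eta_1q_j^{\eta_1}q_j^-\big)\Theta^{\eta_1}\Big]+(1\leftrightarrow2). \tag{2}
$$

Here $i$ is of up type and $j$ of down type. In each product the first PDF is moment $N_1$ of beam 1, and the second is moment $N_2$ of beam 2. The form of the $\Theta$ term holds at LL and is derived in Section 3.4. For $Z$ or $\gamma^*$ production one sets $j=i$.

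### 2.2 Resummed coefficient functions

Let

$$
a=\frac{\alpha_s}{4\pi},\qquad b=2C_Fa,\qquad m=-\frac{a}{N_c},\qquad n=2N_ca .
$$

The known LL anomalous dimensions $\gamma^\eta(N)$ are the power-series solutions of [8,10]

$$
\gamma(N-\gamma)=b+G,\qquad G^+=0,\qquad G^-=-\frac{4bp}{N},\qquad Np=m+p^2+np'. \tag{3}
$$

A prime denotes $\partial_N$. The function $p$ is the colour-octet amplitude. In terms of a parabolic cylinder function, $p=n\,\partial_N\ln[e^{N^2/4n}D_{m/n}(N/\sqrt n)]$.

Write $\gamma_r=\gamma^{\eta_r}(N_r)$ for $r=1,2$, likewise $G_r$ and $R_r$, and set

$$
\Lambda=\tfrac12(N_1+N_2)-\gamma_1-\gamma_2 .
$$

The main result of this article is

$$
\boxed{\;\Delta^{\eta_1\eta_2}=R_1R_2\left[1+\frac{\gamma_1+\gamma_2}{\Lambda}+\frac{(\gamma_1+\gamma_2)^2+G_1+G_2}{\Lambda^2}\right],\qquad
\Theta^{\eta_1}=R_1R_2\,\frac{N_2G_2}{2\Lambda^3}\;} \tag{4}
$$

with $\eta_2=-$ in $\Theta$. The factors $R$ fix the $\overline{\rm MS}$ scheme:

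$$
R^+=\frac{1+\rho}{2\sqrt\rho},\qquad \rho=\sqrt{1-\frac{4b}{N^2}}, \tag{5}
$$

$$
\ln R^-(N)=-\int_N^\infty\frac{d\nu}{\nu}\,\frac{(\nu\gamma^-)'+8b\,\psi/\nu}{\nu-2\gamma^-},\qquad
\psi(N)=\frac{(N^2+4n-4m)\,p'-Np+2m}{6n}. \tag{6}
$$

For the total rate with positive signatures, $\gamma=N(1-\rho)/2$ and $\Lambda=N\rho$. Equation (4) then reduces to

$$
\Delta^{++}(N)=\frac{(1+\rho)(1+\rho^3)}{4\rho^3}=\frac14\left(\rho^{-3}+\rho^{-2}+1+\rho\right). \tag{7}
$$

With $\omega_0=2\sqrt b$ and $X=\omega_0\ln(1/z)$, term-by-term inversion gives

$$
\Delta^{++}(z)=\delta(1-z)+\frac{\omega_0}{4}\left[XI_0(X)+I_1(X)+\sinh X-\int_0^X\frac{dx}{x}\,I_1(x)\right]. \tag{8}
$$

## 3. Dynamics of quark exchange

### 3.1 Scattering without the boson

We first need the Kirschner–Lipatov equation, together with the final states that each of its terms describes. Impose a lower cutoff $\mu$ on transverse momenta, and set $\ell=\ln(\hat s/\mu^2)$. Write the flavour-exchange cross section into partons as $8\pi^3\mathcal A(\ell)/(N_c\hat s)$, with $\mathcal A^\eta=\mathcal A_{q\bar q}+\eta\mathcal A_{qq}$.

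The cutoff acts only on the softest parton. Real and virtual soft gluons attached to external lines cancel, because the exchange is a colour singlet. Two contributions remain [8]:

$$
\partial_\ell\mathcal A=\int_{\ell_u+\ell_d<\ell}d\ell_u\,d\ell_d\;\bar{\mathcal A}(\ell_u)\,\bar{\mathcal A}(\ell_d)+h(\ell),\qquad \bar{\mathcal A}=b\,\delta(\ell)+\mathcal A . \tag{9}
$$

**Softest quark pair.** In the first term the softest partons are two $t$-channel quarks, one in the amplitude and one in its conjugate. They divide the process into an upper and a lower subprocess, of squared masses $\mu^2e^{\ell_u}$ and $\mu^2e^{\ell_d}$. The $\delta$-function represents a subprocess whose final state is a single gluon.

The available rapidity range is $[-\ell/2,\ell/2]$. The upper subprocess occupies its top $\ell_u$ units and the lower one its bottom $\ell_d$ units. The quark pair spans the rest.

**Softest Coulomb gluon.** The second term, with Laplace transform $h(N)=NG(N)$, comes from the imaginary part of soft-gluon exchange. It multiplies the octet amplitude, which is real at LL. It is therefore the elastic cut: one-gluon exchange interfering with flavour exchange. The final state has two quarks or antiquarks, with $k_T=\mu$ and rapidities $\pm\ell/2$. I call the range between them a *Coulomb interval*. Since $G^+=0$, we have $h_{q\bar q}=-h_{qq}=h^-/2$.

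Defining $N\gamma=b+\mathcal A(N)$, the Laplace transform of (9) gives Eq. (3), in the form

$$
\mathcal A(N)=\gamma^2+G. \tag{10}
$$

The inverse transform of $\gamma$ is $f(\ell)=b+\int_0^\ell\mathcal A$, the splitting function at $x=e^{-\ell}$.

At lowest order, Eq. (9) gives $2\pi\alpha_s^2C_F^2\,\ell/(N_c\hat s)$ for $q\bar q\to gg$. It gives $\pm2\pi\alpha_s^2C_F\,\ell/(N_c^2\hat s)$ for the interference terms in $q\bar q\to q\bar q$ and $qq\to qq$. These are the standard tree-level values.

Iterating (9) divides the rapidity axis into Coulomb intervals and intervals of quark exchange. Across a $qq$ Coulomb interval, the quark exchanged in the amplitude becomes an antiquark. The signature weights each such reversal by $\eta$.

### 3.2 Transverse momentum spectrum

Now add the boson, with transverse mass $m_T^2=M^2+q_T^2=M^2e^u$.

**Scales below $m_T$.** A softest Coulomb gluon cannot contribute here, because that gluon alone cannot produce the boson. Other soft gluons cancel as in the proof of collinear factorization [16]. Only the quark-pair term of (9) survives, with the boson inside one of the two subprocesses.

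Integrating over the other subprocess gives a factor $\gamma(N_r)$ per unit of $\ln\mu^2$, for either beam. After mass factorization, these scales therefore supply

$$
R_1R_2\,e^{(\gamma_1+\gamma_2)u}. \tag{11}
$$

The constants $R_r$ are computed in Section 3.5.

**Scales above $m_T$.** It remains to find the cross section with cutoff $\mu=m_T$. Put

$$
\ell=\ln\frac{\hat s}{m_T^2},\qquad \ell_{1,2}=\frac\ell2\mp y,\qquad\text{so that}\qquad \ln\frac1{z_r}=\ell_r+\frac u2 . \tag{12}
$$

The boson now has the smallest transverse scale in the process. There are three possibilities.

1. No parton is harder than $M$. This gives the Born term.

2. The boson takes its transverse momentum from a $t$-channel quark, which annihilates directly with an incoming parton. The squared vertex, divided by the flux, equals its Born value times $(M^2+k_T^2)/m_T^2=1$. The boson thus inherits the distribution of that quark:
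$$
\frac{d\Delta}{du\,dy}=f(\ell_1)\,\delta(\ell_2)+\delta(\ell_1)\,f(\ell_2).
$$

3. The boson is much softer than all partons. By Gribov's theorem it is then radiated from the external quark lines.

Configurations with further comparable transverse momenta lose a logarithm.

In the third case, note that QCD is flavour blind. Summing the attachments along one open line is therefore an abelian problem, even for a $W$. Unless the boson is collinear to a final-state quark, each external momentum in the eikonal current can be replaced by $p_1$ or $p_2$, according to whether its rapidity is above or below $y$. The current of a line becomes

$$
J^\mu=\nu(y)\left(\frac{p_1^\mu}{p_1\cdot q}-\frac{p_2^\mu}{p_2\cdot q}\right), \tag{13}
$$

where $\nu(y)$ is the net number of times the line crosses rapidity $y$ in the amplitude.

In a quark-exchange interval, one line crosses $y$ in the amplitude and the other crosses it in the conjugate. The emission contributes to $\Delta$, with probability $(\alpha_V/\pi)\,du\,dy$, where $AM^2=4\pi^2\alpha_V/N_c$. In a Coulomb interval, no quark line crosses $y$ on the one-gluon side, so there is no emission. These weights depend only on the quark rapidities. Soft gluons do not change those rapidities, so the real–virtual cancellation used in (9) is preserved.

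Let $\mathcal B(\ell_1,\ell_2)$ be the part of $\mathcal A$ in which $y$ lies in a quark-exchange interval. Reversals above $y$ are weighted by $\eta_1$, and those below by $\eta_2$. The third case gives

$$
\frac{d\Delta}{du\,dy}=\frac{1}{Az}\,\frac{8\pi^3}{N_c\hat s}\,\frac{\alpha_V}{\pi}\,\mathcal B=2\mathcal B .
$$

Taking moments with (12) and including (11), we obtain

$$
\Delta^{\eta_1\eta_2}=R_1R_2\left[1+\int_0^\infty du\;e^{-\Lambda u}\,\big(\gamma_1+\gamma_2+2\mathcal B(N_1,N_2)\big)\right]. \tag{14}
$$

The integrand is the LL transverse momentum spectrum for $q_T\gg M$.

### 3.3 Rapidity spectrum of soft bosons

To find $\mathcal B$, vary the cutoff at fixed $\hat s$ and $y$. On $\mathcal B$, the derivative $\partial_\ell$ in (9) becomes $\frac12(\partial_{\ell_1}+\partial_{\ell_2})$. The right-hand side splits according to the position of $y$.

- If $y$ lies in the interval spanned by the softest pair, then $\ell_u<\ell_1$ and $\ell_d<\ell_2$. This gives $f(\ell_1)f(\ell_2)$.
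- If $y$ lies in the lower subprocess, integrating over the upper one gives $\int_0^{\ell_1}d\ell'\,f(\ell')\,\mathcal B(\ell_1-\ell',\ell_2)$.
- If $y$ lies in the upper subprocess, we get the mirror term.
- A softest Coulomb gluon covers the whole range and contributes nothing.

At either end of the rapidity range, the whole scattering lies on one side of $y$. Hence

$$
\mathcal B(0,\ell_2)=\mathcal A^{\eta_2}(\ell_2),\qquad \mathcal B(\ell_1,0)=\mathcal A^{\eta_1}(\ell_1).
$$

The double Laplace transform is therefore

$$
\tfrac12(N_1+N_2)\,\mathcal B-\tfrac12(\mathcal A_1+\mathcal A_2)=\gamma_1\gamma_2+(\gamma_1+\gamma_2)\,\mathcal B .
$$

Using (10),

$$
2\mathcal B=\frac{(\gamma_1+\gamma_2)^2+G_1+G_2}{\Lambda}. \tag{15}
$$

Inserting (15) in (14) gives the first formula in (4).

As a check, Coulomb intervals cancel for $\eta_1=\eta_2=+$. We must then have $\mathcal B=\mathcal A(\ell_1+\ell_2)$, whose transform is $-(\gamma_1^2-\gamma_2^2)/(N_1-N_2)$. Substituting $N_r=\gamma_r+b/\gamma_r$ shows that this equals (15).

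### 3.4 Emission from final-state quarks

The collinear regions excluded from (13) have both vertices on the same line, and they make up $\Theta$. At LL, final-state quarks occur only at the ends of Coulomb intervals.

Consider such an interval with $k_T^2=M^2e^u$. Its upper quark radiates the boson with probability $(\alpha_V/\pi)\,d\ln\zeta\,d\ln\kappa_T^2$. Here $\zeta$ is the energy fraction and $\kappa_T$ is the transverse momentum relative to the quark. The collinear cone is $M<\kappa_T<\zeta k_T$, so the integrated probability is $(\alpha_V/\pi)\,u^2/4$.

The boson has the rapidity of the quark. If the interval has length $\ell'$, then $\ln(1/z_1)=u/2$ and $\ln(1/z_2)=\ell'+u/2$. Partons softer than $k_T$ again supply the factor (11). With the same normalization factor 2 as before,

$$
\Theta^{\eta_1}=R_1R_2\int_0^\infty du\;e^{-\Lambda u}\,\frac{u^2}{2}\,\frac{h^-(N_2)}{2}=R_1R_2\,\frac{N_2G_2}{2\Lambda^3}.
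$$

A $W^+$ is radiated by a final $q_i$ or $\bar q_j$. Since $h_{qq}=-h_{q\bar q}$, the partons entering the interval appear in the combination $-q_iq_i^-+\bar q_jq_j^-$. This forces $\eta_2=-$ and gives the flavour structure in (2).

### 3.5 Mass factorization

To obtain $R$, remove the cutoff in $4+2\varepsilon$ dimensions, following the approach developed for gluon ladders in Ref. [17]. Each transverse integration acquires a factor $e^{\varepsilon t}$, with $t=\ln(k_T^2/M^2)$. Corrections of order $\varepsilon$ to the vertices, and the running of the coupling, are beyond LL.

In (9), $\partial_\ell$ becomes $\partial_\ell-\partial_t$, and the right-hand side is multiplied by $e^{\varepsilon t}$. The octet equation changes in the same way. Let $f_\varepsilon$ and $p_\varepsilon$ include the factor $e^{\varepsilon t}$ of the outermost integration. They depend on $t$ only through $ae^{\varepsilon t}$. With $D=a\,\partial_a$, they obey

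$$
\begin{aligned}
(N+\varepsilon-\varepsilon D)f_\varepsilon&=b+f_\varepsilon^2-4bp_\varepsilon/N,\\
(N+\varepsilon-\varepsilon D)p_\varepsilon&=m+p_\varepsilon^2+np_\varepsilon' .
\end{aligned} \tag{16}
$$

The term $4bp_\varepsilon/N$ is absent for $\eta=+$.

Expand $f_\varepsilon=\gamma+\varepsilon\phi+\dots$ and $p_\varepsilon=p+\varepsilon\psi+\dots$. The factor accumulated by one beam below the scale $u$ is

$$
\exp\int_{-\infty}^u dt\,f_\varepsilon=\exp\left[\frac1\varepsilon\int_0^a\frac{da'}{a'}\,\gamma\right]\exp\left[\int_0^a\frac{da'}{a'}\,\phi\right]e^{\gamma u}\,\big(1+O(\varepsilon)\big).
$$

The first exponential is precisely the $\overline{\rm MS}$ collinear counterterm. The second is $R$.

Both $\gamma/N$ and $p/N$ depend only on $a/N^2$. Thus $(D-1)\gamma=-\frac12(N\gamma)'$, and similarly for $p$. At order $\varepsilon$, Eq. (16) gives

$$
(N-2\gamma)\phi=-\tfrac12(N\gamma)'-4b\psi/N,\qquad \mathcal L\psi=-\tfrac12(Np)', \tag{17}
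$$

where $\mathcal L=N-2p-n\partial_N$. The equation for $p$ in (3) implies

$$
\mathcal Lp'=-p,\qquad \mathcal L(N^2p')=-N^2p-2nNp',\qquad \mathcal L(Np)=N(m-p^2)-np .
$$

For the function $\psi$ in (6), these identities give

$$
6n\,\mathcal L\psi=-N(Np-m-p^2)-2nNp'-3np=-3n\,(Np)' .
$$

It is therefore the unique power-series solution of (17). Trading the integral over $a'$ for one over $N$ yields Eq. (6).

For $\eta=+$, Eq. (17) gives $\phi=\gamma^2/(N-2\gamma)^2$. Using $b=\gamma(N-\gamma)$,

$$
\ln R^+=\int_0^\gamma\frac{x\,dx}{(N-x)(N-2x)}=\ln\frac{1-\gamma/N}{\sqrt{1-2\gamma/N}},
$$

which is Eq. (5). This completes the derivation of (4).

## 4. Comparison with fixed-order calculations

Let $\kappa=C_F(C_F-C_A/2)$, $g=-4bm=-16\kappa a^2$ and $c=m-n$. Equations (3) and (6) give

$$
G^-=\frac g{N^2}+\frac{gc}{N^4}+\frac{gc\,(2m-3n)}{N^6}+\dots,
$$

$$
\ln R^-=\frac{b^2+g}{2N^4}+\frac{2b^3+2bg+gc}{N^6}+\frac{29b^4+34b^2g+12bgc+5g^2+gc\,(12m-19n)}{4N^8}+\dots
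$$

The positive-signature expressions follow by setting $g=0$.

### 4.1 Deep inelastic scattering

The factor $R$ can be tested independently. In DIS only the first two cases of Section 3.2 occur, with a single beam. The coefficient function is therefore $C=R\,N/(N-\gamma)$.

For $\eta=+$ this is $C=\rho^{-1/2}$, the all-order LL result of Ref. [12]. For $\eta=-$ the two- and three-loop terms are

$$
a^2\left(\tfrac73C_F^2-2C_AC_F\right)\ln^3x+a^3\left(\tfrac{53}{30}C_F^3-\tfrac{29}{15}C_AC_F^2+\tfrac25C_A^2C_F\right)\ln^5x .
$$

They agree, for every colour factor shown, with Eqs. (3.17) and (3.20) of the $F_3$ calculation in Ref. [18]. The remaining $d^{abc}d_{abc}$ term there belongs to a different flavour class.

### 4.2 Drell–Yan at NLO and NNLO

For the total rate, let $\theta_r=1$ if $\eta_r=-$, and $\theta_r=0$ otherwise. Through order $a^4$, Eq. (4) gives

$$
\Delta^{\eta_1\eta_2}=1+\frac{2b}{N^2}+\frac{11b^2}{N^4}+\frac{50b^3}{N^6}+\frac{219b^4}{N^8}+(\theta_1+\theta_2)\,\Xi+\theta_1\theta_2\,\frac{41g^2}{4N^8}, \tag{18}
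$$

$$
\Xi=\frac{5g}{2N^4}+\frac{g\,(17b+3c)}{N^6}+\frac{g}{N^8}\left[102b^2+19bc+\frac{59}8g+\frac c4(28m-43n)\right],
$$

$$
\Theta^{\eta_1}=\frac g{2N^4}+\frac{g\,(6b+c)}{2N^6}+\frac{g}{2N^8}\left[31b^2+6bc+c\,(2m-3n)+\frac72(1+\theta_1)\,g\right].
$$

By (2), the initial states $q_i\bar q_j$, $q_iq_j$ and $\bar q_iq_j$ correspond to the averages of $\Delta^{\eta_1\eta_2}$ over signatures with weights $1$, $\eta_2$ and $\eta_1\eta_2$.

At NLO we recover $\Delta_{q\bar q}=-4C_Fa\ln z$ [2]. Table 1 lists the NNLO terms. They coincide with the $z\to0$ limits of the expressions of Hamberg, van Neerven and Matsuura [3].

**Table 1.** Coefficients of $a^2\ln^3z$ from Eq. (4). The labels are those of Ref. [3].

| Contribution | Label | Coefficient |
|---|---|---|
| $\Delta_{q\bar q}$, gluon emission | $C_F$ | $-\frac{22}3C_F^2$ |
| $\Delta_{q\bar q}$, interference | $AC+AD$ | $\frac{20}3\kappa$ |
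| $\Delta_{qq}$ | $CE$ | $-\frac{10}3\kappa$ |
| $\Theta$, $q\bar q$ initial state | $BC$ | $\frac43\kappa$ |
| $-\Theta$, $qq$ initial state | $CF$ | $-\frac43\kappa$ |

No NNLO information entered the derivation, and the comparison tests each ingredient. In the coefficient $11=1+6+4$ of (18), the three parts come from $R^2$, recoil and soft emission. The product of two DIS coefficient functions would give 6. The next two rows of the table test the absence of emission in Coulomb intervals, and the last two test the collinear cones.

### 4.3 Higher orders

At N³LO the prediction is

$$
\Delta_{q\bar q}=a^3\left[-\tfrac{10}3C_F^3+\tfrac2{15}\kappa\,(40C_F-9C_A)\right]\ln^5z,\qquad
\Delta_{qq}=-\tfrac1{15}\,a^3\kappa\,(40C_F-9C_A)\ln^5z .
$$

I have not compared these terms with the exact results of Ref. [4], which would provide a further test. Table 2 extends the predictions to N⁴LO. At that order the $\bar q_iq_j$ channel, which requires a reversal on each side of the boson, first appears.

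**Table 2.** Coefficients of $a^k\ln^{2k-1}z$ for $N_c=3$.

| | $k=1$ | $k=2$ | $k=3$ | $k=4$ |
|---|---|---|---|---|
| $\Delta_{q\bar q}$ | $-16/3$ | $-392/27$ | $-1172/135$ | $-71599/25515$ |
| $\Delta_{qq}$ | 0 | $20/27$ | $158/405$ | $5233/17010$ |
| $\Delta_{\bar qq}$ | 0 | 0 | 0 | $-164/25515$ |
| $\Theta^+$ | 0 | $-8/27$ | $-58/405$ | $-2248/25515$ |
| $\Theta^-$ | 0 | $-8/27$ | $-58/405$ | $-472/5103$ |

## 5. Energy dependence in $p\bar p$ and $pp$ collisions

Sum over $W^\pm$ and subtract the $pp$ rate from the $p\bar p$ rate. The charge-even exchanges responsible for the growth of each rate cancel. With $v=q-\bar q$, Eq. (2) gives the flavour-exchange contribution

$$
\int_0^1d\tau\,\tau^{N-2}\,(\sigma_{p\bar p}-\sigma_{pp})=2\sum_{ij}A_{ij}\left[v_iv_j\,\Delta^{--}+2\,(v_i^2+v_j^2)\,\Theta^-\right]. \tag{19}
$$

All other graphs contain an extra quark trace and are suppressed at large $N_c$, for a fixed number of flavours. In that limit $G$ is also suppressed, so $\Theta\to0$ and $\Delta^{--}\to\Delta^{++}$. Equation (7) then gives the complete LL difference.

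Scheme dependence is removed by using the valence densities measured in DIS, $\tilde v=Cv$. The right-hand side of (19) becomes $2\sum_{ij}A_{ij}\tilde v_i\tilde v_jK$, with

$$
K(N)=\frac{\Delta^{++}}{C^2}=\frac{(1+\rho)(1+\rho^3)}{4\rho^2}\;\simeq\;\frac{\omega_0}{8\,(N-\omega_0)}\qquad(N\to\omega_0). \tag{20}
$$

The fixed-coupling LL series therefore has two regimes.

If $\tilde v\sim x^{-\lambda}$ with $\lambda>\omega_0$, the LO behaviour $\tau^{1-\lambda}\ln(1/\tau)$ survives. It is multiplied by $K(\lambda)$.

Suppose instead that the rightmost singularity of $\tilde v$ is the square-root branch point at $\omega_0$ generated by evolution. The LO formula then gives $\tau^{1-\omega_0}\ln^{-3/2}(1/\tau)$. The pole in (20) replaces this by a pure power:

$$
\sigma_{p\bar p}-\sigma_{pp}\simeq\frac{\omega_0}4\sum_{ij}A_{ij}\,\tilde v_i(\omega_0)\,\tilde v_j(\omega_0)\left(\frac{M^2}{s}\right)^{1-\omega_0},\qquad\omega_0=\sqrt{\frac{2\alpha_sC_F}{\pi}} .
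$$

In this regime the ratio to the parton-model estimate grows as $\ln^{3/2}(s/M^2)$.

## 6. Conclusions

Equation (4) gives the leading high-energy behaviour of the flavour-exchange channels of $W$ and $Z$ production at every order in $\alpha_s$, with full colour and rapidity dependence. The new ingredient is the soft emission of the boson, which is allowed wherever a quark is exchanged and forbidden in Coulomb intervals.

Two limitations remain. First, experience in DIS [12] shows that the leading tower alone is not numerically accurate at accessible energies. The result fixes the asymptotic behaviour and constrains higher-order calculations, but it is not a precision prediction for the LHC. Second, flavour-singlet graphs are not included. Among them are the charge-odd three-gluon exchanges, whose splitting function was recently resummed by Minamiguchi [19]. They would be needed to complete Eq. (19) at $N_c=3$.

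## References

1. M. L. Mangano, arXiv:1512.00220.
2. G. Altarelli, R. K. Ellis and G. Martinelli, Nucl. Phys. B 157 (1979) 461.
3. R. Hamberg, W. L. van Neerven and T. Matsuura, Nucl. Phys. B 359 (1991) 343, erratum B 644 (2002) 403; R. V. Harlander and W. B. Kilgore, Phys. Rev. Lett. 88 (2002) 201801.
4. C. Duhr, F. Dulat and B. Mistlberger, arXiv:2001.07717 and arXiv:2007.13313.
5. X. Chen et al., arXiv:2107.09085.
6. S. Marzani and R. D. Ball, arXiv:0812.3602.
7. V. G. Gorshkov, V. N. Gribov, L. N. Lipatov and G. V. Frolov, Sov. J. Nucl. Phys. 6 (1968) 95.
8. R. Kirschner and L. N. Lipatov, Nucl. Phys. B 213 (1983) 122.
9. B. I. Ermolaev, S. I. Manayenkov and M. G. Ryskin, Z. Phys. C 69 (1996) 259; J. Bartels, B. I. Ermolaev and M. G. Ryskin, Z. Phys. C 70 (1996) 273.
10. J. Blümlein and A. Vogt, Phys. Lett. B 370 (1996) 149.
11. S. Moch, J. A. M. Vermaseren and A. Vogt, Nucl. Phys. B 688 (2004) 101; T. Gehrmann, A. von Manteuffel, V. Sotnikov and T.-Z. Yang, arXiv:2604.09534.
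12. J. Davies, C.-H. Kom, S. Moch and A. Vogt, arXiv:2202.10362.
13. J. Bartels and M. Lublinsky, hep-ph/0308181.
14. B. I. Ermolaev et al., hep-ph/0207159.
15. V. N. Gribov, Sov. J. Nucl. Phys. 5 (1967) 280.
16. G. T. Bodwin, Phys. Rev. D 31 (1985) 2616; J. C. Collins, D. E. Soper and G. Sterman, Nucl. Phys. B 308 (1988) 833.
17. S. Catani and F. Hautmann, Nucl. Phys. B 427 (1994) 475; M. Ciafaloni and D. Colferai, JHEP 09 (2005) 069.
18. S. Moch, J. A. M. Vermaseren and A. Vogt, arXiv:0812.4168.
19. J. Minamiguchi, arXiv:2611.40677.
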